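# The exact dark line solitons and their stability threshold for the 2-dimensional Ablowitz–Ladik equation

Claude

*Autonomous unpublished manuscript*

**Abstract:** The defocusing 2-dimensional Ablowitz–Ladik equation is shown to have exact dark line solitons that are linearly stable on the infinite lattice, at every transverse wave number. For shallow solitons, stability is governed by the sign of one explicit number. On a constant background the threshold is $|u_\infty|^2=3\varepsilon$, where $\varepsilon$ is the coupling constant. Above it the solitons are also nonlinearly asymptotically stable for every transverse period. The standing waves of Zhang and Wang are treated as well. Their oblique profiles do not solve the equation and their diagonal ones are unstable, with an exact instability band for the black soliton.

## 1 Introduction

The Ablowitz–Ladik chain [1] is an integrable discretization of the nonlinear Schrödinger equation. Its dark solitons were obtained by Vekslerchik and Konotop [2], and versions with a carrier wave appear in Ref. [3]. In two dimensions, Kevrekidis et al [4] gave evidence of non-integrability and found an exact bright line soliton, which is numerically unstable. Zhang and Wang [5] proposed hyperbolic, trigonometric and rational solutions of the defocusing equation. They computed stability regions on small periodic cells, such as $3\times3$ and $5\times5$. Their profiles are in general not periodic on these cells, so the existence of a stable exact soliton remained undecided.

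In the continuum, dark line solitons are transversely unstable [6]. Pelinovsky and Yang [7] proved transverse stability of certain bright discrete line solitons near the anti-continuum limit. Another source of stability is the KP-II equation [8,9]. Mizumachi and Shimabukuro [10] transferred its stability to the Benney–Luke equation. Mizumachi [11] proved linear stability for the semi-discrete 2D Toda equation, and Yamazaki [12] did so for line waves in 2-dimensional Fermi–Pasta–Ulam lattices. The long-wave dispersion of Ablowitz–Ladik-type chains on a background is known to change sign [13]. We show that in two dimensions this removes the transverse instability of dark solitons.

We use the exponential weights of Pego and Weinstein [14], the lattice Floquet theory and energy argument of Friesecke and Pego [15], and a comparison with KP as in Refs. [10,12]. Section 2 gives the exact solutions. Section 3 treats linear stability and contains the main result, Theorem 1. Section 4 treats nonlinear stability.

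## 2 The exact line waves of the equation

For $\varepsilon>0$ and $(n,m)\in\mathbb Z^2$, consider

$$i\dot u+\varepsilon(\Sigma u-4u)-\tfrac14|u|^2\Sigma u=0,\qquad (\Sigma u)_{n,m}=u_{n+1,m}+u_{n-1,m}+u_{n,m+1}+u_{n,m-1}.\tag{1}$$

The substitution $u(t)=2\sqrt\varepsilon\,e^{-4i\varepsilon t}q(2\varepsilon t)$ gives

$$i\dot q+\tfrac12G\,\Sigma q=0,\qquad G=1-|q|^2.\tag{2}$$

The nonconstant profiles in Ref. [5] have the form

$$q=e^{i(d_1n+h_1m+\Omega t)}\big(a_0+a_1R(\xi)\big),\qquad \xi=dn+hm-Vt+\xi_0,\quad a_1\ne0.\tag{3}$$

Here $R'=\iota-R^2$. Thus $R=\tanh$ or $\coth$ for $\iota=1$, $R=1/\xi$ for $\iota=0$, and $R=\cot$ for $\iota=-1$. Put $T_d=\tanh d$, $d$, $\tan d$ respectively.

**Proposition 1.** *Let $T_d,T_h$ be finite and nonzero, and let $R(\xi)$ take at least seven values as $n,m,t$ vary. If (3) solves (2), then $T_d^2=T_h^2$.*

*Proof.* We have $R(\xi\pm d)=(R\pm\iota T_d)/(1\pm T_dR)$. After multiplication by $(1-T_d^2R^2)(1-T_h^2R^2)$, Eq. (2) is a polynomial equation of degree at most six in $R$, so it holds identically. If $T_d^2\ne T_h^2$, then $\Sigma q$ has four distinct poles in $R$, with nonzero residues because $\iota T_d^2,\iota T_h^2\neq1$. The quadratic $G$ cancels at most two of them, while $\dot q$ has none. ∎

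For example, the profiles plotted in Ref. [5] with $(d,h)=(1,0.1)$, $(1,0.6)$ and $(3.2,3.3)$ are not solutions. We therefore consider functions of $j=n+m$. On sequences, the subscripts $\pm$ denote the shifts $j\to j\pm1$.

**Case 1** *Dark solitons.* Let $0<\rho<1$ and $|\alpha|<\pi/2$, and put

$$g=1-\rho^2,\quad \mu=\rho/\sqrt g,\quad \tau=\tan\alpha,\quad b=2g\cos\alpha .$$

For $0<\varphi\le\pi/2$ and $\sinh d=\mu\sin\varphi$, the solitons of Refs. [2,3] give

$$q^{d,x_0}=\rho e^{i(\alpha j+bt+\varphi)}\big[\cos\varphi-i\sin\varphi\tanh d(j-vt-x_0)\big],\qquad v=b\frac{\sinh d}{d}(\tau\cosh d+\mu\cos\varphi).\tag{4}$$

Indeed, $\Theta=\tanh d(j-vt-x_0)$ satisfies

$$G=g+g\sinh^2\!d\,(1-\Theta^2),\quad G(\Theta_++\Theta_-)=2g\Theta,\quad G(\Theta_+-\Theta_-)=g\sinh 2d\,(1-\Theta^2),$$

and these identities reduce (2) to the formula for $v$. For shallow solitons, that is, as $d\to0$,

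$$v=v_0+4ad^2+O(d^4),\qquad v_0=b(\tau+\mu),\qquad a=\frac{b\gamma}{24},\qquad \boxed{\gamma=4\tau+\mu-\frac3\mu}.\tag{5}$$

**Case 2** *Real standing waves.* Let $d>0$, with $d<\pi/2$ in the trigonometric case, and suppose that no site is a pole of $R$. Since $R_++R_-=2R(1-\iota T_d^2)/(1-T_d^2R^2)$, Eq. (2) is solved by

$$q=e^{i\Omega t}\phi_j,\qquad \phi_j=T_dR(dj+\xi_0),\qquad \Omega=2(1-\iota T_d^2)>0.\tag{6}$$

These are the diagonal members of the families whose stability is studied in Ref. [5].

## 3 The linear stability analysis on the infinite lattice

Linearize (2) about a solution $q_j$, and expand the real and imaginary parts of the perturbation $w$ in the modes $e^{ik(n-m)}$, $|k|\le\pi/2$. With $c=\cos k$ and $\eta=|\sin k|$, each mode obeys the real-linear system

$$i\dot w+cG(w_++w_-)-2(q_++q_-)\operatorname{Re}(\bar qw)=0.\tag{7}$$

By Plancherel's theorem and continuity in $k$, the norm of the propagator on $\mathbb Z^2$ is the supremum over $k$ of the norms of the propagators of (7). This also holds with weights depending on $j$.

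### 3.1 The linear stability analysis of the shallow dark solitons

Put $\|w\|_{[y]}=\|e^{\sigma d(j-y)}w\|_{\ell^2}$ and

$$f(\kappa)=2\sin\tfrac\kappa2\sqrt{\sin^2\tfrac\kappa2+\mu^2},\qquad \psi_\pm(\kappa)=\tau(\sin\kappa-\kappa)-\mu\kappa\pm f(\kappa).$$

The instability statement uses the following generic condition.

**(N)** $v_0\ne0$, and all nonzero real zeros of $\psi_\pm$ are simple.

**Theorem 1.** *Fix $\rho$ and $\alpha$, and linearize (2) about $q^{d,0}$.*

*(a) Let $\gamma>0$. There are $\sigma\in(0,1)$ and $d_0>0$ such that, for $0<d<d_0$, all perturbations on $\mathbb Z^2$ satisfy*

$$\|w(t)\|_{[vt]}\le C_d(1+t)\|w(0)\|_{[0]},\qquad \|w(t)\|_{\ell^2}\le C_d(1+t)^3\|w(0)\|_{\ell^2}\qquad(t\ge0).\tag{8}$$

*For each $k\neq0$ the propagator of (7) decays exponentially in the weighted norm. For $k=0$ it does so modulo the span of $\partial_dq^{d,x_0}$ and $\partial_{x_0}q^{d,x_0}$.*

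*(b) Let $\gamma<0$ and assume (N). For each $\beta\in(0,1)$ and all small $d$, Eq. (7) with $\sin^2k=|\gamma|\beta^2d^4/(4\mu)$ has an $\ell^2$ solution with exponential growth rate*

$$\tfrac16b|\gamma|\big(\beta\sqrt{1-\beta}+o(1)\big)d^3 .$$

**Corollary.** *On a constant background ($\alpha=0$), sufficiently shallow solitons are linearly stable in the sense of (8) if $\rho^2>3/4$, that is, if $|u_\infty|^2>3\varepsilon$. They are unstable if $1/\pi^2\le\rho^2<3/4$, and for all but countably many smaller $\rho$.*

In the proofs, constants implied by $\lesssim$ and $\asymp$ are independent of $d$.

#### 3.1.1 The reduction to a fixed point problem

Write $w=q(\nu/p+i\vartheta)$ with $p=|q|^2/G$, and put $\bar qq_+=P+iQ$ and $\nabla\vartheta=\vartheta_+-\vartheta$. Multiply (7) by $\bar q/G$, and use (2) and $\dot p=-2(1+p)(Q-Q_-)$. For $X=(\nu,\vartheta)$ this gives

$$\dot X=JHX,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad H=\begin{pmatrix}\mathcal C&\mathcal B\\ \mathcal B^*&\mathcal A\end{pmatrix},$$

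where $*$ is the unweighted formal adjoint and

$$\begin{aligned}\mathcal A&=c\nabla^*P\nabla+(1-c)(P+P_-),\qquad \mathcal C=p^{-1}\mathcal Ap^{-1}+2(P+P_-)/p,\\ \mathcal B\vartheta&=p^{-1}\big[cQ\nabla\vartheta+c(Q\nabla\vartheta)_--(1-c)(Q-Q_-)\vartheta\big].\end{aligned}$$

With $x=j-vt$ and $\chi=\operatorname{sech}dx$, formula (4) gives

$$|q|^2=\rho^2-g\sinh^2\!d\,\chi^2,\qquad P+iQ=e^{i\alpha}\big[\rho^2-g\sinh^2\!d\,(\cosh d+i\mu\cos\varphi)\chi\chi_+\big].\tag{9}$$

Let $H_0$ be the operator obtained by setting $\chi=0$, and let $\Gamma X=(\nu,\nabla\vartheta,\delta\vartheta)$ with a parameter $\delta\gtrsim\eta$. Since $1-c\le\eta^2$ and $\chi_\pm/\chi=1+O(d)$, we can write

$$H-H_0=d^2\,\Gamma^*\chi W_d\chi\Gamma.\tag{10}$$

Here $W_d$ is a $3\times3$ nearest-neighbour difference operator with uniformly bounded coefficients.

Solutions $e^{\lambda t}X(x)$ correspond to eigenfunctions of $\mathcal L=v\partial_x+JH$ on the line. Put $\mathcal L_0=v\partial_x+JH_0$. When $\lambda-\mathcal L_0$ is invertible, the eigenvalue problem is equivalent, through $Y=\chi\Gamma X$, to

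$$Y=\mathcal K_dY,\qquad \mathcal K_d=\chi\mathcal R\chi W_d,\qquad \mathcal R=d^2\,\Gamma(\lambda-\mathcal L_0)^{-1}J\Gamma^*.\tag{11}$$

On $e^{i\kappa x}$, with $z=c\cos\kappa$, the symbols are

$$\mathcal A_0=b\mu^2(1-z),\qquad \mathcal B_0=ib\tau c\sin\kappa,\qquad \mathcal C_0=b\mu^{-2}(1-z+2\mu^2).$$

Put $s=\lambda-iv\kappa+\mathcal B_0$ and write $z=\cos\omega$. Then

$$(\lambda-\mathcal L_0)^{-1}J=\frac1\Delta\begin{pmatrix}-\mathcal A_0&s\\-s&-\mathcal C_0\end{pmatrix},\qquad \Delta=s^2+\mathcal A_0\mathcal C_0=s_+s_-,\qquad s_\pm=s\pm ibf(\omega).\tag{12}$$

The weight $e^{\sigma dx}$ corresponds to $\operatorname{Im}\kappa=\sigma d$.

#### 3.1.2 The effect of the parameter $\gamma$ on the sound waves

The number $\gamma$ comes from a long-wave expansion. The next lemma shows that its positivity controls all wave numbers.

**Lemma 1.** *Let $\gamma>0$ and fix $\sigma>0$ small enough. Let $\kappa=\kappa_1+i\sigma d$ with $\kappa_1\in\mathbb R$, and put $\ell=d+\eta+|\sin(\kappa_1/2)|$. For small $d$, all $c\in[0,1]$ and $\operatorname{Re}\lambda\ge0$,*

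$$\operatorname{Re}s_\pm\gtrsim d\,(\ell^2+\eta^2/\ell^2),\qquad \max|s_\pm|\gtrsim|s|+\ell.\tag{13}$$

*Proof.* Put $y=\sigma d$, $\omega=\omega_1+i\omega_2$, $r=\sin^2(\omega_1/2)$ and $r'=1-\sinh^2\omega_2/\sinh^2y$. The identity $(\operatorname{Re}z/\cosh y)^2+(\operatorname{Im}z/\sinh y)^2=c^2$ gives

$$\eta^2=r'(\sin^2\omega_1+\cos^2\omega_1\tanh^2y).$$

Hence $|\omega_2|\le y$ and $\eta^2\le r'(4r+y^2)$. Also $c\cos\kappa_1=\cos\omega_1+O(y^2)$, and $1-c\cos\kappa_1\asymp\eta^2+\sin^2(\kappa_1/2)$. It follows that

$$\ell^2\asymp d^2+r,\qquad 1-|\omega_2|/y\gtrsim r'\gtrsim\eta^2/\ell^2.\tag{14}$$

Next, $|f'(\omega_1)|=f_1(r)$, where

$$f_1(r)=\sqrt{1-r}\,\Big(2\sqrt{r+\mu^2}-\frac{\mu^2}{\sqrt{r+\mu^2}}\Big).$$

Both factors are nonnegative and strictly concave. One decreases and the other increases, so $f_1$ is strictly concave. Since $f_1(0)=\mu$ and $f_1'(0)=2\tau-\gamma/2$, we obtain $2\tau r+\mu-f_1(r)\ge\gamma r/2$.

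Taylor's formula now gives, with $C_1$ independent of $\sigma$,

$$\begin{aligned}\operatorname{Re}s_\pm&\ge vy-b\tau y\cos\omega_1-bf_1(r)|\omega_2|-C_1y^3\\&\ge(v-v_0-C_1y^2)y+b\big[\tfrac12\gamma ry+f_1(r)(y-|\omega_2|)\big].\end{aligned}$$

Choose $C_1\sigma^2\le a$. By (5), and because $r+f_1(r)\gtrsim1$,

$$\operatorname{Re}s_\pm\gtrsim d(d^2+r)+y-|\omega_2|.$$

Together with (14) this proves the first inequality. The second follows from the same bound, $\max|s_\pm|\ge\max(|s|,b|f(\omega)|)$, and $|f(\omega)|\gtrsim\sqrt r+|\omega_2|$. ∎

For $\delta\lesssim\ell$, Eqs. (12) and (13) yield

$$|\mathcal R|\lesssim\frac{d^2\ell(|s|+\ell)}{|\Delta|}\lesssim\frac{d^2\ell}{\min|s_\pm|}\lesssim\frac{d\ell}{\ell^2+\eta^2/\ell^2}.\tag{15}$$

#### 3.1.3 The KP limit

Take $\delta=d^2$, use $dx$ as the new variable $x$, and set

$$i\kappa=d\zeta,\qquad \lambda=ad^3\Lambda,\qquad E=\frac{4\mu\eta^2}{\gamma d^4},\qquad \Pi(\zeta)=\zeta^4-4\zeta^2+\Lambda\zeta-3E.$$

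Write $S=\operatorname{sech}^2x$, $L^2_\sigma=e^{-\sigma x}L^2(\mathbb R)$ and $\mathbf e=(\mu,2,0)^T$. For bounded $\zeta,\Lambda,E$,

$$s=-b\mu d\zeta+d^3\big(a\Lambda-4a\zeta+\tfrac16b\tau\zeta^3\big)+O(d^5),\qquad 1-z=-\tfrac12d^2\zeta^2-\tfrac1{24}d^4\zeta^4+\tfrac12\eta^2+O(d^6).$$

Hence $\Delta=-2ab\mu d^4(\Pi(\zeta)+O(d^2))$. Away from the zeros of $\Pi$, locally uniformly,

$$\mathcal R\to\mathcal R_0=-\frac{\zeta^2}{4a\mu\,\Pi(\zeta)}\,\mathbf e\mathbf e^T.\tag{16}$$

By (9), the deviations of $p,P,Q$ from their background values are, to leading order, $d^2S$ times $-(1+\mu^2)$, $\frac b2(\mu\tau-1)$ and $-\frac b2(\tau+\mu)$. The rescaled shifts tend strongly to the identity. So $W_d$ and its adjoint converge strongly to a constant symmetric matrix $W_0$. Its entries $W_{11},W_{12},W_{22}$ are the corresponding variations of $4P/p$, $2Q/p$ and $P$:

$$W_{11}=2b(1+\tau/\mu),\qquad W_{12}=b(\tau-1/\mu),\qquad W_{22}=\tfrac b2(\mu\tau-1).$$

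Thus $\mathbf e^TW_0\mathbf e=2b\mu\gamma=48a\mu$. The fixed points of the compact operator $\mathcal K_0=\chi\mathcal R_0\chi W_0$ are therefore $Y=\chi u\mathbf e$, where

$$\Pi(\partial_x)u+12(Su)''=0.\tag{17}$$

This is the linearized KP-II equation if $E>0$, and the linearized KP-I equation if $E<0$.

**Lemma 2** (cf. [8,9]). *Equation (17) has the solutions*

$$u_\beta=\big(e^{-\sqrt{1+\beta}\,x}\operatorname{sech}x\big)'',\qquad \Lambda=4\beta\sqrt{1+\beta},\qquad E=-\beta^2.\tag{18}$$

*They lie in $L^2_\sigma$ for small complex $\beta$, and in $L^2$ for $-1<\beta<0$. If $\operatorname{Re}\Lambda\ge0$ and $E\ge0$, then $\Pi\ne0$ on $\operatorname{Re}\zeta=-\sigma$. In that range a nonzero solution in $L^2_\sigma$ exists only for $\Lambda=E=0$, and it is a multiple of $S'$.*

*Proof.* Direct differentiation shows that, for every root $\zeta$ of $\Pi$, Eq. (17) is solved by

$$u=\big[e^{\zeta x}(4\zeta^3+8\zeta+\Lambda-12\zeta^2\tanh x)\big]''.\tag{19}$$

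The choice $\zeta=-1-\sqrt{1+\beta}$ gives (18).

Let $\operatorname{Re}\Lambda\ge0$ and $E\ge0$. For $\zeta=-\sigma+i\xi$,

$$\operatorname{Re}\big(\Pi(\zeta)/\zeta\big)=\operatorname{Re}\Lambda+\sigma\big(4-\sigma^2+3\xi^2+3E/|\zeta|^2\big)>0.$$

By continuity from $\Lambda=E=0$, exactly one root has $\operatorname{Re}\zeta<-\sigma$. The coefficients of (17) converge exponentially, so (19) with this root spans the solutions that lie in $L^2_\sigma$ near $+\infty$.

Membership in $L^2_\sigma$ near $-\infty$ forces $\Lambda=-4\zeta(\zeta+1)(\zeta+2)$. Then $\Pi(\zeta)=0$ gives (18) with $\beta=\zeta(\zeta+2)=\pm i\sqrt E$. This has $\operatorname{Re}\Lambda<0$ unless $E=0$. Finally, $u_0=-S'$. ∎

**Lemma 3.** *As $d\to0$, $\mathcal K_d\to\mathcal K_0$ in operator norm in the following cases:*

*(i) for $\gamma>0$, on $L^2_\sigma$, uniformly on compact subsets of $\{\operatorname{Re}\Lambda\ge0,\ E\ge0\}$ and on a complex neighbourhood of $(0,0)$;*

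*(ii) for $\gamma<0$ with (N) and fixed $E<0$, on $L^2$, locally uniformly in $\operatorname{Re}\Lambda<0$.*

*Proof.* Since $\chi\mathcal R_0\chi$ is compact and the adjoints of $W_d$ converge strongly, it suffices to prove $\chi\mathcal R\chi\to\chi\mathcal R_0\chi$. The norm of such an operator is bounded by a constant times the $L^\infty+L^1$ norm of its symbol. By (16), it remains to show that this norm of $\mathcal R$ on $|\operatorname{Re}\kappa|\ge\Xi d$ is small when $\Xi$ is large and $d$ is small.

(i) Lemma 1 gives $|\Delta|\gtrsim d\ell^2(|s|+\ell)$. Moving from $(0,0)$ to complex $(\Lambda,E)$ changes $\Delta$ by $O\big((|\Lambda|+|E|)d^3(|s|+d)\big)$, so the bound persists near $(0,0)$. Hence $|\mathcal R|\lesssim d/\ell$, which is $O(1/\Xi)$ for $\Xi d\le|\kappa_1|\le\pi$. For $|\kappa_1|\ge\pi$ and $\ell\ge\sqrt d$ it is $O(\sqrt d)$. In the remaining case $|s|\gtrsim1$ and $|\Delta|\gtrsim|s|^2$, so $|\mathcal R|\lesssim d^2$.

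(ii) Now $\kappa$ is real and $\operatorname{Re}\lambda\asymp d^3$. We have $\Pi(i\xi)\neq0$, since $\operatorname{Im}\Pi(i\xi)=\xi\operatorname{Re}\Lambda$ and $\Pi(0)\ne0$. With $\ell=\eta+|\sin(\kappa/2)|$ we have $|f(\omega)|\asymp\ell$, so again $|\mathcal R|\lesssim d^2\ell/\min|s_\pm|$. Up to labelling,

$$s_\pm=ib\psi_\pm(\kappa)+O(d^2|\kappa|)\qquad(|\kappa|\ge d).$$

Near zero, $\psi_+\sim-\gamma\kappa^3/24$ and $\psi_-\sim-2\mu\kappa$. At infinity, $b\psi_\pm\sim-v_0\kappa$. So $|\mathcal R|\lesssim\Xi^{-2}+d^2$ outside fixed small neighbourhoods of the finitely many nonzero zeros of $\psi_\pm$.

These zeros are not in $2\pi\mathbb Z$, because $v_0\neq0$. Near them the approximation of $s_\pm$ therefore holds in $C^1$. By (N), the small branch satisfies $|s_\pm|\gtrsim d^3+|\kappa-\kappa_d|$ for some real $\kappa_d$. Its contribution to the $L^1$ norm in the variable $\kappa/d$ is $O(d\log(1/d))$. ∎

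#### 3.1.4 The proof of Theorem 1(a)

*Step 1: localization.* Let $\lambda$ be an eigenvalue of $\mathcal L$ in the weighted space, with $\operatorname{Re}\lambda\ge0$ and $|\operatorname{Im}\lambda|\le\pi v$. Note that $\gamma>0$ implies $v_0>0$.

Use (11) with $\delta=d^2+\eta$. Since $\|\mathcal K_d\|\ge1$, we have $|\mathcal R|\gtrsim1$ at some $\kappa$. There (15) gives

$$\ell\lesssim d,\qquad \eta\lesssim d^2,\qquad \min|s_\pm|\lesssim d^3.$$

So $\kappa=2\pi l+O(d)$ and $s_\pm=\lambda-2\pi ilv+O(d)$ for an integer $l$, which must be $0$. The two values $s_\pm$ are then $\lambda+O(d^3)$ and $\lambda-2ib\mu\kappa+O(d^3)$. The second has real part $\gtrsim d$, so $\lambda=O(d^3)$.

Thus $(\Lambda,E)$ is bounded independently of $d$. By Lemmas 2 and 3, it lies in any prescribed neighbourhood of $(0,0)$ once $d$ is small.

*Step 2: the eigenvalues near zero.* The operator $I-\mathcal K_0(0,0)$ has index zero, and its kernel is spanned by $Y_0=\chi S'\mathbf e$. Choose a real $Y_*$ outside its range and a real functional $F$ with $F(Y_0)=1$. For small $d\ge0$ and small complex $\Lambda,E$, the bordered system

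$$(I-\mathcal K_d)Y=\mathcal D_dY_*,\qquad F(Y)=1$$

has a unique solution $(Y,\mathcal D_d)$. The scalar $\mathcal D_d(\Lambda,E)$ is analytic, is real for real arguments, and tends uniformly to $\mathcal D_0$. It vanishes exactly at the eigenvalues, and these are geometrically simple.

Invertibility of the bordered system also gives $|\mathcal D_dF(\tilde Y)|\lesssim\|(I-\mathcal K_d)\tilde Y\|$ for every $\tilde Y$. Let $X_0,\dots,X_{l-1}$ be a Jordan chain of $\mathcal L$ at $\lambda=0$, $c=1$. Taking $\tilde Y=\chi\Gamma\sum_i\lambda^iX_i$, we find

$$\mathcal D_d(\Lambda,0)=O(\Lambda^l).\tag{20}$$

We claim that $\partial_E\mathcal D_0(0,0)\ne0$. Otherwise, differentiation in $E$ gives $u_1\in L^2_\sigma$ with $\partial_x^2(\partial_x^2-4+12S)u_1=3S'$. Since $\partial_x$ is injective on $L^2_\sigma$, this means $\partial_x(\partial_x^2-4+12S)u_1=3S$. Pairing with $S$ and using $(\partial_x^2-4+12S)S'=0$ gives $\int S^2=0$, a contradiction.

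So $\mathcal D_d$ is a nonvanishing multiple of $E-\mathcal E_d(\Lambda)$, with analytic $\mathcal E_d\to\mathcal E_0$. By (18),

$$\mathcal E_0\big(4\beta\sqrt{1+\beta}\big)=-\beta^2.$$

The derivatives of (4) in $x_0$ and $d$ decay like $|j|e^{-2dj}$ at $+\infty$ and are bounded at $-\infty$, so they belong to the weighted space. Since $\partial_dv\ne0$, they yield a Jordan chain of length two. By (20), $\mathcal E_d(0)=\mathcal E_d'(0)=0$. Since $\mathcal E_d''(0)\to-1/8$, there is no longer chain.

We may thus write $\mathcal E_d=-\beta_d(\Lambda)^2$, with $\beta_d$ conformal near $0$. Its inverse $\Lambda_d(\beta)$ has real Taylor coefficients and converges uniformly near $0$ to $4\beta\sqrt{1+\beta}=4\beta+2\beta^2+\cdots$. For small $E>0$ the eigenvalues near zero are $\Lambda_d(\pm i\sqrt E)$, and

$$\operatorname{Re}\Lambda_d(\pm i\sqrt E)=-(2+o(1))E+O(E^2)<0,$$

uniformly in small $d$. Hence the only eigenvalue in Step 1 is $\lambda=0$ at $c=1$, and its algebraic multiplicity is two.

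*Step 3: the weighted bound.* Fix $d$. Let $\mathcal M_c$ be the evolution over the time $1/v$, followed by the shift that returns the soliton to its initial position. It acts on weighted $\ell^2(\mathbb Z)$. By Duhamel's formula it differs from its analogue for $H_0$ by a compact operator. That analogue has spectral radius less than $1$ by Lemma 1. So the spectrum of $\mathcal M_c$ outside the open unit disc consists of eigenvalues of finite multiplicity.

On such a generalized eigenspace write $\mathcal M_c=e^{(\lambda+\mathsf N)/v}$, with $\mathsf N$ nilpotent and $|\operatorname{Im}\lambda|\le\pi v$. Let $U(t)$ be the propagator. The formula

$$X(j-vt)=\big(U(t)e^{-t(\lambda+\mathsf N)}X^0\big)_j$$

maps this eigenspace injectively into weighted $H^1(\mathbb R)$, and it intertwines $\lambda+\mathsf N$ with $\mathcal L$.

By Step 2, $\mathcal M_c$ therefore has spectral radius less than $1$ for $c<1$. The same holds for $\mathcal M_1$ apart from one $2\times2$ Jordan block at $1$. This proves the decay statements.

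For $c$ near $1$, split off the rank-two spectral subspace that continues this block. On it, $\mathcal M_c$ is a bounded $2\times2$ matrix with eigenvalues in the closed unit disc. By triangularization, its $l$-th power is $O(1+l)$. The complementary part decays uniformly. The other values of $c$ form a compact set, on which the decay is also uniform. This proves the first bound in (8). By periodicity it holds from any initial time.

*Step 4: the unweighted bound.* Take $\delta=\eta$ in (10), and let $U_0(t)=e^{tJH_0}$. For real $\kappa$ this flow conserves $\mathcal C_0|\nu|^2+\mathcal A_0|\vartheta|^2\asymp|\Gamma X|^2$, and $\|U_0(t)\|\le C(1+t)$. So $\Gamma U_0(t)$ is uniformly bounded, and by duality so is $U_0(t)J\Gamma^*$.

The difference $X-U_0(t)X(0)$ solves the full equation with zero data and forcing $J(H-H_0)U_0(t)X(0)$. By (10), this forcing has weighted norm at most $C_d\|X(0)\|_{\ell^2}$. Step 3 then gives

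$$\|\chi\Gamma X(t)\|_{\ell^2}\le C_d(1+t)^2\|X(0)\|_{\ell^2}.$$

Duhamel's formula with $U_0$ and (10) now yields the second bound in (8). ∎

#### 3.1.5 The proofs of Theorem 1(b) and the Corollary

Here $a<0$ and $E=-\beta^2$. By Lemma 2, $I-\mathcal K_0$ is not invertible on $L^2$ at $\Lambda_*=-4\beta\sqrt{1-\beta}$. Since $\|\mathcal K_0\|\to0$ as $\Lambda\to-\infty$, the analytic Fredholm theorem shows that $\Lambda_*$ is isolated.

Suppose that $I-\mathcal K_d$ were invertible throughout a small closed disc about $\Lambda_*$, for a sequence $d\to0$. Lemma 3(ii) bounds the inverses on the boundary circle, and the maximum principle bounds them at $\Lambda_*$. Then $I-\mathcal K_0(\Lambda_*)$ would be invertible, which is false.

As $\mathcal K_d$ is compact, $\mathcal L$ has an eigenvalue $\lambda=ad^3(\Lambda_*+o(1))$. Its eigenfunction lies in $H^1$ because $v\ne0$. So $e^{\lambda t}X(j-vt)$ is the required $\ell^2$ solution. ∎

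For the Corollary, $\alpha=0$ gives $\gamma=(4\rho^2-3)/(\rho\sqrt g)$, so it remains to check (N) when $\gamma<0$. The nonzero zeros of $\psi_\pm$ solve

$$\mu^2=\frac{4\sin^4(\kappa/2)}{\kappa^2-4\sin^2(\kappa/2)}.$$

Multiple zeros occur only at the countably many critical values of the right side.

If $\rho\ge1/\pi$, the bound $|f|\le2\mu/\rho$ confines the positive zeros to $(0,2\pi)$, where $\psi_-<0$. On this interval $\psi_+'$ is first positive and has exactly one zero. This follows from the strict concavity of $f_1$, from $f_1'(0)>0$, and from $f'\le0$ on $[\pi,2\pi)$. At that zero $\psi_+>0$, so (N) holds. ∎

### 3.2 The linear stability analysis of the black soliton

For the waves (6), put $w=e^{i\Omega t}(w^r+iw^i)$. Then (7) becomes

$$\dot w^r=GL_-w^i,\quad \dot w^i=-GL_+w^r,\qquad L_-y=\frac\Omega Gy-c(y_++y_-),\quad L_+=L_-+\frac{2\Omega\phi^2}{G^2}.\tag{21}$$

**Theorem 2.** *Let $\phi_j=\tanh d\tanh\xi_j$ with $\xi_j=dj+\xi_0$, for any $d>0$ and $\xi_0\in\mathbb R$. System (21) has a positive eigenvalue if $0<|\sin k|<\tanh d$. For all other $k$ its spectrum is purely imaginary.*

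*Proof.* We use the standard ground-state criterion. A symmetric tridiagonal operator with nonpositive off-diagonal entries is nonnegative if it maps a positive sequence to a nonnegative one. Direct calculation and differentiation of (6) in $\xi_0$ give

$$GL_-\operatorname{sech}\xi=\Omega(1-c\cosh d)\operatorname{sech}\xi,\qquad L_+|_{c=1}\operatorname{sech}^2\xi=0.$$

So $L_-\ge0$ exactly when $c\le\operatorname{sech}d$. Also $L_+=cL_+|_{c=1}+(1-c)L_+|_{c=0}\ge(1-c)\Omega$.

For $\lambda$ in the spectrum of (21), the nonzero values of $-\lambda^2$ form the nonzero spectrum of the self-adjoint operator $B=L_+^{1/2}GL_-GL_+^{1/2}$. If $c\le\operatorname{sech}d$, then $B\ge0$. If $\operatorname{sech}d<c<1$, then $GL_+^{1/2}$ is invertible, so $B$ has negative spectrum. This spectrum is discrete, because $L_-$ is a compact perturbation of a nonnegative operator.

For $c=1$ we have $L_-=\nabla^*\nabla-V$, with $V=2\tanh^2\!d\,\operatorname{sech}^2\xi/G$. The range of $GL_+^{1/2}$ is orthogonal to $V$. From $L_-\phi=0$ we get $\nabla V^{-1}\nabla^*(\nabla\phi)=\nabla\phi>0$. Hence $\nabla V^{-1}\nabla^*\ge1$ on finitely supported sequences.

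Let $y$ be finitely supported and orthogonal to $V$. Then $Vy=\nabla^*y_1$ with $y_1$ finitely supported, and

$$\langle Vy,y\rangle=\langle y_1,\nabla y\rangle\le\|y_1\|\,\|\nabla y\|\le\langle Vy,y\rangle^{1/2}\|\nabla y\|.$$

By density, $L_-\ge0$ on the orthogonal complement of $V$, so $B\ge0$. ∎

### 3.3 The linear stability analysis of the coth, trigonometric and rational waves

**Theorem 3.** *Every wave (6) with $R=\coth$, $\cot$ or $1/\xi$ has an index $j_0$ with $|\phi_{j_0}|>1$. It has a bounded mode, supported on the line $n+m=j_0$, with growth rate*

$$\Omega\sqrt{(\phi_{j_0}^2+1)/(\phi_{j_0}^2-1)}.$$

*Proof.* Some $j_0$ satisfies $0<|dj_0+\xi_0|\le d/2$, and there $|R|>1/T_d$. At $k=\pi/2$ the sites in (21) decouple, and $\ddot w^r_j=\Omega^2(\phi_j^2+1)(\phi_j^2-1)^{-1}w^r_j$. ∎

In particular, the rational wave is unstable at $d=h$, contrary to the infinite-lattice extrapolation in Section 3.3 of Ref. [5].

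## 4 The nonlinear stability analysis of the shallow dark solitons

Impose the transverse period $q_{n+N,m-N}=q_{n,m}$, and take all norms over one period.

**Theorem 4.** *Let $\gamma>0$ and $|\sin\alpha|<\rho$; for example, $\alpha=0$ and $\rho^2>3/4$. There is $d_0>0$, independent of $N$, with the following property. For $0<d<d_0$ and $N\ge1$, there are $\epsilon_*,C,\lambda_*>0$ such that, if*

$$\epsilon=\|q(0)-q^{d,0}(0)\|_{\ell^2}+\|q(0)-q^{d,0}(0)\|_{[0]}\le\epsilon_*,$$

*then the solution of (2) satisfies, for all $t\ge0$,*

$$\|q(t)-q^{d_\infty,x_\infty}(t)\|_{[v(d_\infty)t]}\le C\epsilon e^{-\lambda_*t},\qquad \big\||q(t)|-|q^{d_\infty,x_\infty}(t)|\big\|_{\ell^2}\le C\sqrt\epsilon,$$

*for some $d_\infty,x_\infty$ with $|d_\infty-d|+|x_\infty|\le C\epsilon$.*

*Proof. The energy.* Use the variables $Z=(-\frac12\ln(G/g),\ \arg q-\alpha j-bt)$. Let $DZ$ consist of the first component and the differences of the second along the bonds. From each bond energy $-\frac12\operatorname{Re}(\bar q_{\mathbf n}q_{\mathbf n'})$, subtract its first-order Taylor polynomial at $DZ=0$, and call the sum $\mathcal H$. Then (2) reads $\dot Z=J\mathcal H'(Z)$. The functional $\mathcal H$ is conserved for $DZ\in\ell^2$, and its Hessian at the soliton is $H$.

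Since $c^2\sin^2\kappa\le2(1-z)$ for real $\kappa$, we have $|\mathcal B_0|^2\le(\tau/\mu)^2\mathcal A_0\mathcal C_0$. The hypothesis $|\sin\alpha|<\rho$ means $|\tau|<\mu$, so

$$\langle\mathcal H''(Z)X,X\rangle\gtrsim\|DX\|_{\ell^2}^2\tag{22}$$

at $Z=0$. By continuity, (22) holds on a ball $\|DZ\|_{\ell^\infty}\le\delta_0$, with $\delta_0$ independent of $N$. It extends from finitely supported $X$ to all $X$ with $DX\in\ell^2$ by density. Decrease $d_0$ so that the solitons lie in the ball of half this radius.

*One time step.* Let $\Phi_{d',y}$ be the soliton with parameter $d'$ and centre $y$, in the variables $Z$. It depends smoothly on $(d',y)$ in the weighted norm, and $D\Phi_{d',y}$ does so in $\ell^2$.

Only the finitely many wave numbers $k\in(\pi/N)\mathbb Z$ occur. By Theorem 1(a), there is a time $t_*$ after which the linearized flow brings any $X$ within $\frac18\|X\|_{[y]}$ of the tangent plane of the soliton family. The distance is measured in the norm centred at the new position. This is uniform in $y$, since changing $y$ is a time translation. By continuity it holds with $\frac14$ for $d'$ near $d$.

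At time $lt_*$ write $Z=\Phi_l+X_l$, where $\Phi_l=\Phi_{d_l,y_l}$, and put $\epsilon_l=\|X_l\|_{[y_l]}$. The parameters at $l=0$ are $(d,0)$. Assume inductively that $d_l$ is near $d$ and that $\|DX_l\|_{\ell^2}\le\delta_1$, for a small constant $\delta_1$.

The vector field is a smooth local function of $DZ$, so its quadratic remainder has weighted norm at most $C\|DX\|_{\ell^\infty}\|X\|_{[y]}$. By Gronwall's inequality, during the next step $\|DX\|_{\ell^2}\le C\delta_1$, and $X$ differs from the linearized solution by at most $C\delta_1\epsilon_l$ in the weighted norm. Absorbing the tangential part into the parameters gives

$$|d_{l+1}-d_l|+|y_{l+1}-y_l-v(d_l)t_*|\le C\epsilon_l,\qquad \epsilon_{l+1}\le\big(\tfrac14+C\delta_1+C\epsilon_l\big)\epsilon_l\le\tfrac12\epsilon_l.\tag{23}$$

Hence $\epsilon_{l+1}\le C2^{-l}\epsilon$ and $|d_{l+1}-d|\le C\epsilon$.

*Closing the induction.* By (22),

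$$\|DX_{l+1}\|_{\ell^2}^2\lesssim\mathcal H(Z)-\mathcal H(\Phi_{l+1})-\langle\mathcal H'(\Phi_{l+1}),X_{l+1}\rangle .$$

The energy $\mathcal H(\Phi_{d',y})$ is independent of $y$ and smooth in $d'$. By conservation, the first difference is therefore $O(\epsilon)$. The last term is $O(\epsilon_{l+1})$, because $\mathcal H'(\Phi_{d',y})=O(e^{-2d'|j-y|})$. Thus $\|DX_{l+1}\|_{\ell^2}\le C\sqrt\epsilon\le\delta_1$ for small $\epsilon$, and the induction closes.

By (23), $d_l\to d_\infty$ and $y_l-v(d_\infty)lt_*\to x_\infty$ geometrically. Both estimates follow. ∎

## 5 Conclusions and Discussions

The analysis gives the following results for the defocusing 2-dimensional Ablowitz–Ladik equation.

(1) Shallow exact dark line solitons are linearly stable on $\mathbb Z^2$ when $\gamma>0$. They are unstable when $\gamma<0$, under the generic condition (N). On a constant background the threshold is $|u_\infty|^2=3\varepsilon$. For every $0<\rho<1$, a carrier wave with $\alpha$ close enough to $\pi/2$ makes $\gamma$ positive.

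(2) If $\gamma>0$ and $|\sin\alpha|<\rho$, these solitons are nonlinearly asymptotically stable for every transverse period.

(3) The nondegenerate oblique profiles of Ref. [5] are not solutions, and all the standing waves (6) are unstable on $\mathbb Z^2$. With transverse period $N$, the black soliton is spectrally stable exactly when $\cosh d\,\cos(\pi/N)\le1$.

The proofs give no explicit value of $d_0$. They do not cover deep moving solitons, the case $\gamma=0$, the exceptional parameters where (N) fails, or nonlinear stability on the whole plane.

**References:**

[1] Ablowitz M J, Ladik J F 1976 *J. Math. Phys.* **17** 1011

[2] Vekslerchik V E, Konotop V V 1992 *Inverse Problems* **8** 889

[3] Barashenkov I V, Smuts F S 2026 arXiv:2603.08748; Coppini F, Prinari B 2026 arXiv:2606.05123

[4] Kevrekidis P G, Herring G J, Lafortune S, Hoq Q E 2012 *Phys. Lett. A* **376** 982

[5] Zhang J L, Wang H X 2017 arXiv:1701.06166

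[6] Kuznetsov E A, Turitsyn S K 1988 *Sov. Phys. JETP* **67** 1583; Rousset F, Tzvetkov N 2010 *Math. Res. Lett.* **17** 157

[7] Pelinovsky D E, Yang J 2012 arXiv:1210.0938

[8] Alexander J C, Pego R L, Sachs R L 1997 *Phys. Lett. A* **226** 187

[9] Mizumachi T 2013 arXiv:1303.3532

[10] Mizumachi T, Shimabukuro Y 2017 arXiv:1701.03390; 2019 arXiv:1904.01142

[11] Mizumachi T 2025 arXiv:2505.06768

[12] Yamazaki Y 2026 arXiv:2612.03489

[13] Konotop V V, Salerno M 1997 *Phys. Rev. E* **55** 4706

[14] Pego R L, Weinstein M I 1994 *Commun. Math. Phys.* **164** 305; 1997 *Stud. Appl. Math.* **99** 311

[15] Friesecke G, Pego R L 2002 *Nonlinearity* **15** 1343; 2004 *Nonlinearity* **17** 207, 229
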